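# Minimal Monodromy, Homaloidal Forms, and the Severi Cubics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a complex analytic germ of multiplicity $m$, with a critical locus of any dimension. The minimal polynomial of the monodromy on the sheaf of nearby cycles of $f$ has degree at least $m$. We show that, if this degree equals $m$ and drops when the origin is removed, then the generic relative polar curve is smooth, and the initial form of $f$ is homaloidal with a polynomial multiplicative Legendre transform. For irreducible forms the converse holds. As applications, we give analytic normal forms for the generic degenerations of Morse–Bott singularities whose vanishing cycle monodromy satisfies a quadratic equation, and we characterize the four Severi cubics by the Euler characteristic of their complements.

## §0. Introduction

In [**M3**], Massey uses Lê's carrousel [**L**] to pass from the relative polar curve of a function $f$ to its Milnor monodromy. One case of his main theorem runs in the other direction: a condition on the monodromy forces a prime polar curve to be *unitary*, that is, reduced, smooth, and transverse to the slicing hyperplane. This raises the question of how much of the geometry of $f$ can be recovered from the monodromy alone.

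In this paper, we show that a great deal can be recovered when the monodromy is as small as the multiplicity allows. Let $\delta$ be the degree of the minimal polynomial of the monodromy, acting on the perverse sheaf of nearby cycles. This topological invariant is at least the multiplicity $m$ (Proposition 1.3). That inequality is only our starting point; the results concern the case of equality.

- Suppose that $\delta=m$, and that the monodromy satisfies an equation of lower degree away from the origin. Then the generic polar curve is unitary, the partial derivatives of the initial form $P$ of $f$ define a Cremona transformation, and $P^{m-1}$ is a polynomial in these derivatives (Theorem 2.4). Conversely, every irreducible form with the last two properties has such a monodromy (Theorem 2.5).
- Suppose that $f$ is Morse–Bott except at the origin, and that the monodromy of the vanishing cycles satisfies a quadratic equation. Then $f$ is, in suitable analytic coordinates, the norm of a semi-simple cubic Jordan algebra plus a sum of squares (Theorem 3.2). These singularities are therefore determined by their topology (Corollary 3.3).
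- Consider a reduced projective hypersurface of degree at least $3$ whose singular scheme is smooth and equidimensional. Its complement has Euler characteristic zero precisely when it is a triangle or the secant cubic of a Severi variety (Theorem 3.4).

The forms in the first statement were introduced by Etingof, Kazhdan and Polishchuk [**E-K-P**]. They include the relative invariants of regular reductive prehomogeneous spaces, and also the non-prehomogeneous Clifford quartics of Kogiso and Sato [**K-S**]. The closest precedent for our method is [**E-K-P**, §2], where $\mathcal D$-modules are used to deduce that a gradient map is birational from the assumption that a Fourier transform is elementary. Our assumptions are topological, and we assume neither that $f$ is homogeneous nor that its Hessian is non-zero. Characterizations of the Severi cubics by projective geometry, or by their automorphisms, may be found in [**Z**] and [**F-J-Z**].

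## §1. The Minimal Polynomial of the Monodromy

Throughout, $f$ is a non-constant analytic function on a small ball about $\mathbf 0\in\mathbb C^{n+1}$, with $f(\mathbf 0)=0$. We write $z=(z_0,\dots,z_n)$ for the coordinates, $m$ for the multiplicity of $f$ at $\mathbf 0$, $P$ for its initial form, and $J$ for its Jacobian ideal. Let $\psi_f$ and $\phi_f$ be the perverse sheaves of nearby and vanishing cycles of $\mathbb C[n+1]$, with monodromies $T$ and $\widetilde T$.

**Definition 1.1.** For $\mathbf p\in V(f)$, let $\delta_{\mathbf p}(f)$ be the least degree of a non-zero polynomial which annihilates the endomorphism $T$ of $\psi_f$ on some neighborhood of $\mathbf p$. Set $\delta_{\mathbf p}(f)=0$ if $f(\mathbf p)\ne0$. Define $\delta^*_{\mathbf 0}(f)$ in the same way, using punctured neighborhoods of $\mathbf 0$.

*Remark 1.2.* These numbers are unchanged by composing $f$ with a homeomorphism of germs, and $\delta_{\mathbf p}$ is unchanged by adjoining variables on which $f$ does not depend.

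The number $1$ is always an eigenvalue of $T$, and $\phi_f$ is the image of $T-1$ [**M2**, Lemma 2.1]. Hence $\delta_{\mathbf p}(f)-1$ is the degree of the minimal polynomial of $\widetilde T$ near $\mathbf p\in V(f)$. By the Sebastiani–Thom isomorphism [**M1**], adding the square of a new variable replaces $\widetilde T$ by $-\widetilde T$, and so does not change $\delta_{\mathbf p}$.

**The $V$-filtration**

Let $\mathcal O$ and $\mathcal D$ be the rings of germs at $\mathbf 0$ of functions and differential operators. On $\mathcal M=\mathcal O[1/f,s]f^s$ there is a $\mathcal D$-linear automorphism
$$t\big(g(s)f^s\big)=g(s+1)f^{s+1},\qquad ts=(s+1)t .$$
We use the following standard facts about the Kashiwara–Malgrange filtration $V^\alpha$ of $\mathcal M$. See [**K**] and [**Mal**] for a) and b), and [**Sa**] for c).

a) The filtration is decreasing, discrete and exhaustive. Each $V^\alpha$ is a $\mathcal D[s]$-module, $tV^\alpha=V^{\alpha+1}$, and $s+\alpha$ is nilpotent on $\operatorname{gr}^\alpha=V^\alpha/V^{>\alpha}$.

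b) The module $\mathcal L:=V^{>0}$ contains $f^s$ and lies in $\bigoplus_{k\geqslant0}\mathcal Oe_k$, where $e_k=s(s-1)\cdots(s-k+1)f^{s-k}$. The holonomic module
$$\mathcal L/t\mathcal L=\bigoplus_{0<\alpha\leqslant1}\operatorname{gr}^\alpha$$
corresponds to $\psi_f$, and $\exp(2\pi is)$ corresponds to $T^{\pm1}$, the sign depending on conventions.

c) For $0<\alpha\leqslant 1$, the filtration by degree in $s$ induces a good filtration of $\operatorname{gr}^\alpha$. The graded pieces of the monodromy filtration of $s+\alpha$ on $\operatorname{gr}^\alpha$ are semi-simple.

Let $\beta(s)$ be the minimal polynomial of $s$ on $\mathcal L/t\mathcal L$. Its roots lie in $[-1,0)$, so $\deg\beta=\delta_{\mathbf 0}(f)$. Our main tool is the operator
$$A:=t^{-1}\beta(s).$$
It is injective and $\mathcal D$-linear, it maps $\mathcal L$ into itself, and $As=(s-1)A$.

Let $F_k\mathcal L$ consist of the elements of degree at most $k$ in $s$, and let $\mathfrak a_k\subseteq\mathcal O$ be the ideal formed by their coefficients of $e_k$.

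**Proposition 1.3.** *Let $\delta=\delta_{\mathbf 0}(f)$. For all large $k$, we have $\mathfrak a_{k+1}=J\mathfrak a_k$; thus $F$ is a good filtration of the $\mathcal D$-module $\mathcal L$. Moreover, $f^{\delta-1}$ is integral over $J^\delta$. In particular, $\delta\geqslant m$.*

*Proof.* One calculates that
$$\partial_i(ge_k)=g\,(\partial_if)\,e_{k+1}+(\partial_ig)e_k,\qquad se_k=fe_{k+1}+ke_k,\qquad te_k=fe_k+ke_{k-1}.$$
As $t$ preserves the degree in $s$, it follows that $\operatorname{gr}^F_k(\mathcal L/t\mathcal L)=\mathfrak a_k/f\mathfrak a_k$. By c), we have $\mathfrak a_{k+1}=J\mathfrak a_k+f\mathfrak a_{k+1}$ for large $k$. Nakayama's lemma gives the first claim.

The operator $A$ maps $F_k\mathcal L$ into $F_{k+\delta}\mathcal L$, and multiplies the leading coefficient by $f^{\delta-1}$. Hence $f^{\delta-1}\mathfrak a_k\subseteq J^\delta\mathfrak a_k$ for large $k$. Since $\mathfrak a_k\supseteq J^k$ is non-zero, this proves the integral dependence. Comparing orders at $\mathbf 0$ gives $(\delta-1)m\geqslant\delta(m-1)$, that is, $\delta\geqslant m$. ∎

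For isolated singularities, the comparison of multiplication by $f$ with the monodromy goes back to Scherk [**Sc**] and Varchenko [**V**].

**Lemma 1.4.** *Let $\mathcal L'\subseteq\mathcal M$ be a finitely generated $\mathcal D[s]$-module containing $f^s$. If $b(s)\mathcal L'\subseteq t\mathcal L'\subseteq\mathcal L'$ for a non-zero $b\in\mathbb C[s]$, then $\delta_{\mathbf 0}(f)\leqslant\deg b$.*

*Proof.* Since $\mathcal M=\bigcup_kt^{-k}\mathcal D[s]f^s$, we have $t^k\mathcal L'\subseteq t\mathcal L\subseteq\mathcal L\subseteq t^{-k}\mathcal L'$ for large $k$. Therefore $\beta$ divides $\prod_{-k\leqslant j<k}b(s+j)$. Each root of $b$ has at most one integral translate in $[-1,0)$. ∎

In particular, the Bernstein–Sato polynomial of $f$ has degree at least $\delta_{\mathbf 0}(f)$, and so at least $m$; compare [**C-S-S**, Conjecture 9.1].

A critical point in $V(f)$ is *Morse–Bott* if $f$ is the sum of the squares of some of the coordinates in a local coordinate system there. By the splitting lemma, this is equivalent to the smoothness of the critical scheme.

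**Corollary 1.5.** *At a critical point $\mathbf p\in V(f)$, we have $\delta_{\mathbf p}(f)\geqslant2$, with equality if and only if $\mathbf p$ is Morse–Bott.*

*Proof.* Write $f$ as a sum of squares plus a function $g$ of the remaining variables, of order at least $3$. By Remark 1.2, $\delta_{\mathbf p}(f)=2$ if $g=0$. Otherwise $\delta_{\mathbf p}(f)=\delta_{\mathbf 0}(g)\geqslant3$. ∎

**Forms and the Fourier Transform**

Let $D$ be the Weyl algebra, let $R=\mathbb C[\partial_0,\dots,\partial_n]\subseteq D$, and let $K$ be the fraction field of $R$. For a form $P$ of degree $m$, put $M_P=\mathbb C[z,1/P,s]P^s$, graded by the degree in $z$ of the coefficient of $P^s$. If we filter $M_P$ by the degree in $s$, the associated graded module is $\mathbb C[z,1/P,s]$, and on it
$$\partial_i\ \text{acts as multiplication by}\ \xi_i=s\,\frac{\partial_iP}{P},\qquad t\ \text{acts as multiplication by}\ P.\tag{$\dagger$}$$

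The facts a), b), c) hold for $M_P$ as well. By uniqueness of the $V$-filtration, $L_P:=V^{>0}M_P$ is graded, and it generates the analytic module $\mathcal L$ of $P$ over $\mathcal O$. By homogeneity, the polynomial $\beta$ of $P$ annihilates $L_P/tL_P$ on all of $\mathbb C^{n+1}$.

For a non-zero homogeneous $w\in M_P$, set
$$\rho(w)=\deg_zw+\deg_sw.$$
**The function $\rho$ is bounded below on $L_P$.** Indeed, if $w$ has leading term $ae_k$, with $a\in\mathfrak a_k$, then $\rho(w)=\deg a-(m-1)k$, and $\mathfrak a_{k+1}=J\mathfrak a_k$ for large $k$.

The *Fourier transform* $\widehat N$ of a $D$-module $N$ is the same module, regarded on the dual space $\operatorname{Spec}R$. The coordinate $\xi_i$ acts as $\partial_i$, and $\partial/\partial\xi_i$ acts as $-z_i$.

**Theorem 1.6.** ([**H-K**, §3], [**B**, §7]) *Let $N$ be a holonomic $D$-module on which $\sum z_i\partial_i$ acts locally finitely. Then $N$ and $\widehat N$ have the same characteristic variety in the space of pairs $(z,\xi)$. If $N$ is regular, then so is $\widehat N$.*

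The finiteness hypothesis holds for any subquotient of $M_P$ on which $s$ acts as a scalar, since $\sum z_i\partial_i$ acts as $e+ms$ in degree $e$.

**Homaloidal Forms**

A form is *homaloidal* if its partial derivatives define a birational map of projective space. The next term is due to Dolgachev [**D**].

**Definition 1.7.** A form $P$ of degree $m\geqslant2$ is *EKP-homaloidal* if its Hessian determinant is not identically zero and there is a form $H$ such that $H(\nabla P)=P^{m-1}$. The form $H$ has degree $m$, and is called the *multiplicative Legendre transform* of $P$.

Differentiating this identity, and using $\operatorname{Hess}(P)\,z=(m-1)\nabla P$, we obtain
$$H(\nabla P)=P^{m-1},\qquad(\nabla H)(\nabla P)=P^{m-2}z.\tag{$\ddagger$}$$
Hence $\nabla P/P$ is an isomorphism from $\{P\ne0\}$ onto $\{H\ne0\}$, with inverse $\nabla H/H$. In particular, $P$ is homaloidal.

**Theorem 1.8.** ([**E-K-P**, Theorem 3.10]; the proof was completed in [**C-S**]) *Up to linear changes of coordinates, the EKP-homaloidal cubics are:*

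i) *$x^3$, on $\mathbb C$;*

ii) *$x(y_1^2+\dots+y_k^2)$, on $\mathbb C^{k+1}$, for $k\geqslant1$;*

iii) *the determinant of a symmetric $3\times3$ matrix, the determinant of a $3\times3$ matrix, the Pfaffian of a skew $6\times6$ matrix, and the $E_6$-invariant cubic on $\mathbb C^{27}$.*

These are the cubic norms of semi-simple Jordan algebras, and we call them the *Jordan cubics*. Those in iii) are the *Severi cubics*; they define the secant varieties of the four Severi varieties [**Z**].

The partial derivatives of a Severi cubic generate the ideal of the Severi variety, which is smooth. From this, and by inspection in i) and ii), all non-zero critical points of a Jordan cubic are Morse–Bott. Moreover, its Jacobian ideal is radical, except in the cases $x^3$ and $xy^2$.

## §2. Minimal Monodromy

**From now until the end of the proof of Theorem 2.4, we assume that $\delta_{\mathbf 0}(f)=m\geqslant2$.** We let $A=t^{-1}\beta(s)$ act on $M_P$ too, where $\beta$ is still the polynomial attached to $f$. For a root $c$ of $\beta$, write $\beta_c=\beta/(s-c)$.

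**Passing to the Tangent Cone**

A non-zero element $w=hf^{s-k}$ of $\mathcal M$, with $h\in\mathcal O[s]$, has an order $\operatorname{ord}h-mk$ and an initial form $\operatorname{in}(h)P^{s-k}\in M_P$. Let $L\subseteq M_P$ be the span of the initial forms of the elements of $\mathcal L$.

The associated graded module of $\mathcal M$ for the order filtration is $M_P$, compatibly with $z_i,\partial_i,s$ and $t^{\pm1}$. Hence $L$ is a graded $D[s]$-module which contains $P^s$ and is stable under $t$ and $A$. If $f=P$, then $L=L_P$. Put
$$Q_c:=\beta_c(s)\cdot(L/tL).$$

**Proposition 2.1.** *There is a polynomial $\chi\in R[X]$, monic in $X$ and homogeneous for the weights $\deg\partial_i=1$, $\deg X=m$, such that $\chi(A)$ is locally nilpotent on $L$. Moreover, $\delta_{\mathbf 0}(P)=m$.*

*If $\delta^*_{\mathbf 0}(f)<m$, then $Q_c$ is supported at the origin for some root $c$ of $\beta$.*

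*Proof.* By Proposition 1.3, we may choose $v_i\in F_{k_i}\mathcal L$, $1\leqslant i\leqslant r$, which generate the filtration $F$. Then
$$Av_i=\sum_jE_{ij}v_j,$$
where $E_{ij}\in\mathcal D$ has order at most $m+k_i-k_j$. Let $q_{ij}\in R$ be the part of $E_{ij}$ of exactly this order, with its coefficients evaluated at $\mathbf 0$. Set $\chi(X)=\det(X\cdot\operatorname{id}-q)$. It is homogeneous of degree $mr$.

Let $W^a\mathcal D$ consist of the operators $\sum g_\nu\partial^\nu$ with $\operatorname{ord}g_\nu\geqslant a+|\nu|$, so that $\operatorname{gr}_W\mathcal D=D$. Define
$$W^a\mathcal L=\sum_i(W^{a+k_i}\mathcal D)\,v_i.$$
There is a constant $C$ such that, for every $a$, all elements of $W^a\mathcal L$ have order at least $a-C$. The operator $A$ maps $W^a\mathcal L$ into $W^{a-m}\mathcal L$.

The classes $\bar v_i$ generate $\operatorname{gr}_W\mathcal L$ over $D$, and $A\bar v_i=\sum q_{ij}\bar v_j$. Since $R[A]$ is commutative, the Cayley–Hamilton theorem gives $\chi(A)\bar v_i=0$. The commutators $[\chi(A),z_i]$ lie in $R[A]$, so the elements killed by a power of $\chi(A)$ form a $D$-submodule. Thus $\chi(A)$ is locally nilpotent on $\operatorname{gr}_W\mathcal L$.

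Now let $0\ne w\in W^a\mathcal L$, and fix $j>\operatorname{ord}w-a+C$. Applying the last statement $j$ times, we find $l$ such that $\chi(A)^lw\in W^{a-lmr+j}\mathcal L$. The order of this element exceeds $\operatorname{ord}w-lmr$, which means that $\chi(A)^l\operatorname{in}(w)=0$. This proves the first claim.

It follows that $L'=\sum_{k\geqslant0}D[s]A^kP^s$ is finitely generated over $D[s]$. As $tP^s=P\cdot P^s$ and $tA=\beta(s)$, we have $\beta(s)L'\subseteq tL'\subseteq L'$. Lemma 1.4 and Proposition 1.3 now give $\delta_{\mathbf 0}(P)=m$.

Finally, suppose that $\delta^*_{\mathbf 0}(f)<m$. Then a proper divisor of $\beta$, and hence some $\beta_c$, annihilates the nearby cycle module away from $\mathbf 0$. So, for each $w\in\mathcal L$, we have $z^\nu\beta_c(s)w\in t\mathcal L$ whenever $|\nu|$ is large. Taking initial forms gives $z^\nu\beta_c(s)\operatorname{in}(w)\in tL$. ∎

*Remark 2.2.* The simplest relation of this kind is $(A-H(\partial))P^s=0$. It reads $H(\partial)P^s=\beta(s-1)P^{s-1}$, which is Cayley's identity when $P$ is a determinant. In general, the eigenvalues of $A$ are algebraic functions of $\partial$. Our task is to show that they do not branch.

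**The Eigenvalues of $A$**

**Lemma 2.3.** *Let $E\ne0$ be a vector space over a field $k$ of characteristic zero. Let $A$ and $s$ be endomorphisms with $As=(s-1)A$, where $A$ is injective and locally finite. Then $A$ is bijective, and each of its generalized eigenspaces in $E\otimes\bar k$ is a free $\bar k[s]$-module.*

*Proof.* The first claim is clear. From $[s,A]=A$ we get
$$(A-\eta)^{j+1}s=s(A-\eta)^{j+1}-(j+1)A(A-\eta)^j,$$
so $s$ preserves the generalized eigenspace of $\eta$. On that space, $\nu=\log(A/\eta)$ is defined and locally nilpotent, and $[s,\nu]=1$. By Kashiwara's lemma, the space is $\bigoplus_js^j\ker\nu$. ∎

**Theorem 2.4.** *Suppose that $\delta_{\mathbf 0}(f)=m\geqslant2$, and that either*

i) *$\delta^*_{\mathbf 0}(f)<m$; or*

ii) *$f$ is homogeneous and $\delta_{\mathbf p}(f)<m$ for all $\mathbf p\neq\mathbf 0$.*

*Then the initial form $P$ is EKP-homaloidal. Moreover, for generic $z_0$, the relative polar curve $\Gamma^1_{f,z_0}$ is unitary, and $\big(\Gamma^1_{f,z_0}\cdot V(f)\big)_{\mathbf 0}=m$.*

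*Proof.* In both cases we have:

$(*)$ For every $\mathbf p\ne\mathbf 0$, there is a root $c$ of $\beta$ such that $Q_c$ is a union of holonomic modules whose supports do not contain $\mathbf p$.

In case i), this follows from Proposition 2.1. In case ii), $L/tL$ is holonomic, and the minimal polynomial of $s$ near $\mathbf p$ is a proper divisor of $\beta$.

*Step 1: $L\otimes_RK\ne0$.* Let $\mathfrak p$ be a minimal prime in the support of the $R$-module $L$. Every element of $L_{\mathfrak p}$ is killed by a power of $\mathfrak p$. Thus $L_{\mathfrak p}$ is a module over the completion of $R_{\mathfrak p}$, and hence a vector space over a coefficient field of that ring. By Proposition 2.1, $A$ is locally finite on this vector space.

By Lemma 2.3, $tL_{\mathfrak p}=tAL_{\mathfrak p}=\beta(s)L_{\mathfrak p}$. The same lemma shows that, for every root $c$, multiplication by $\beta_c(s)$ gives an isomorphism
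$$L_{\mathfrak p}/(s-c)L_{\mathfrak p}\ \cong\ (Q_c)_{\mathfrak p},\tag{1}$$
and that these modules are non-zero.

Suppose that $\mathfrak p\ne0$. The conormal variety of $Z=V(\mathfrak p)$ then contains a point $(\mathbf p,\xi)$ with $\mathbf p\ne\mathbf 0$. Choose $c$ as in $(*)$, and a holonomic $N\subseteq Q_c$ with $N_{\mathfrak p}\ne0$. Then $Z$ is an irreducible component of the support of $\widehat N$, so its conormal variety lies in the characteristic variety of $\widehat N$. By Theorem 1.6, $\mathbf p$ lies in the support of $N$, a contradiction. Thus $\mathfrak p=0$.

*Step 2: the eigenvalues of $A$ on $L\otimes_RK$ are polynomials.* Let $K'$ be a splitting field of $\chi$ over $K$, and decompose $L\otimes_RK'=\bigoplus_\eta L_\eta$ into the non-zero generalized eigenspaces of $A$.

The operators $-z_i$ define a connection on this space, which commutes with $A$ and $s$. If $(A-\eta)^jw=0$, then the Leibniz rule gives $(A-\eta)^{j+1}z_iw=0$. So each $L_\eta$ is preserved by the connection. By (1) and Lemma 2.3, for every root $c$,
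$$Q_c\otimes_RK'\ \cong\ \bigoplus_\eta L_\eta/(s-c)L_\eta\tag{2}$$
is a decomposition into non-zero connections. The Galois group permutes the summands as it permutes the $\eta$.

Let $Z$ be any irreducible hypersurface of the dual space. Choose $(\mathbf p,\xi)$ in its conormal variety with $\mathbf p\ne\mathbf 0$, and choose $c$ as in $(*)$. Take a holonomic $N\subseteq Q_c$ so large that $N\otimes_RK'$ meets each summand of (2) in a non-zero subspace $N_\eta$.

By Theorem 1.6, the conormal variety of $Z$ is not contained in the characteristic variety of $\widehat N$. Hence, near a general point of $Z$, $\widehat N$ is a vector bundle with a non-singular flat connection. Its monodromy along a small loop around $Z$ is therefore trivial. The $N_\eta$ define multivalued flat subbundles of $\widehat N$, so each of them returns to itself along this loop.

On the other hand, continuation along the loop carries $N_\eta$ to $N_{\eta'}$, where $\eta'$ is the continuation of $\eta$. The sum of the $N_\eta$ is direct, so $\eta'=\eta$.

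Such loops, together with their conjugates, generate the fundamental group of the complement of any hypersurface in affine space. Thus each $\eta$ is single-valued, and so rational. As a root of the monic homogeneous polynomial $\chi$, it is a form of degree $m$.

*Step 3: $P$ is EKP-homaloidal.* By Steps 1 and 2, there are a form $H$ of degree $m$ and a homogeneous $w\in L$, which is not $R$-torsion, such that $Aw=H(\partial)w$. Compare the leading terms in $s$, using $(\dagger)$. We obtain $s^m/P=H(s\nabla P/P)$, that is, $H(\nabla P)=P^{m-1}$.

Suppose that the Hessian determinant of $P$ vanishes identically. Then $h(\nabla P)=0$ for some non-zero form $h$, and by $(\dagger)$ the operator $h(\partial)$ strictly lowers $\rho$. Now $t^jw\in L_P$ for large $j$, and $\rho$ is bounded below on $L_P$. So a power of $h(\partial)$ kills $t^jw$, and hence kills $w$. This is a contradiction.

*Step 4: the polar curve.* Let $z_0$ be generic, and take orders along a parameterized branch of $\Gamma^1_{f,z_0}$. On this branch $\partial_if=0$ for $i\geqslant1$, so $\operatorname{ord}f=\operatorname{ord}\partial_0f+\operatorname{ord}z_0$. Proposition 1.3 gives $(m-1)\operatorname{ord}f\geqslant m\operatorname{ord}\partial_0f$. Therefore $\operatorname{ord}f\leqslant m\operatorname{ord}z_0$.

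The tangent line of the branch is not contained in $V(z_0)$, by Teissier's transversality theorem [**T**]. Hence equality holds, and $P$ does not vanish on that line.

In the chart $z=z_0(1,y)$ of the blow-up of the origin, we have $f=z_0^m\big(P(1,y)+O(z_0)\big)$. The strict transform of each polar branch thus passes through a critical point of $P(1,y)$ with non-zero critical value. As $P$ is homaloidal and $z_0$ is generic, there is exactly one such point, and it is non-degenerate. By the implicit function theorem, the equations $\partial_1f=\dots=\partial_nf=0$, divided by $z_0^{m-1}$, define there one reduced curve, parameterized by $z_0$. On it, $f$ has order $m$. ∎

**The Converse**

**Theorem 2.5.** *Let $P$ be an EKP-homaloidal form of degree $m$. Then $\delta_{\mathbf 0}(P)=m$. If $P$ is irreducible, then $\delta^*_{\mathbf 0}(P)<m$.*

*Proof.* Write $M=M_P$ and $L_K=L_P\otimes_RK$, and let $\beta$ be the polynomial attached to $P$. By $(\dagger)$ and the non-vanishing of the Hessian, $M$ has no $R$-torsion. In the notation of $(\dagger)$, the identities $(\ddagger)$ become
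$$P=s^m/H(\xi),\qquad H(\xi)\,z_i=s\,(\partial_iH)(\xi).\tag{3}$$

*Step 1: the module $L_K$.* Filter $L_P$ by $\rho$. This is a filtration by $R$-submodules, and it is bounded below. By (3), its $j$-th graded piece embeds in $Ks^j$. Hence $L_K$ is free over $K[s]$ on any homogeneous $e\in L_P$ for which $\rho(e)$ is least. Again by (3),
$$te=H^{-1}b(s)\,e,\qquad z_ie=\Big(s\,\frac{\partial_iH}{H}+\omega_i\Big)e,\tag{4}$$
where $\omega_i\in K$ and $b\in K[s]$ is monic of degree $m$. Since $L_K/tL_K\cong K[s]/(b)$, the polynomial $b$ divides $\beta$. In particular, $b\in\mathbb C[s]$.

For the rest of this proof, put $A=t^{-1}b(s)$. Then $A(g(s)e)=H\,g(s-1)e$ for $g\in K[s]$. Consequently $(A-H)^rP^s=0$ for some $r$, where $H$ acts as $H(\partial)$.

*Step 2: for $c\in\mathbb C$, no non-zero quotient of $M/(s-c)M=\mathbb C[z,1/P]P^c$ is $R$-torsion.* Let $\pi:M\to N$ be the map to any quotient of this holonomic module. Then $N=\pi(t^{-k}L_P)$ for large $k$. The degree in $s$ induces a good filtration of $N$, whose graded module is killed by $s$. By (3), it is also killed by each $H(\xi)z_i$. So, by Theorem 1.6, $\widehat N$ is a vector bundle with connection over $\{H\ne0\}$. If $N$ is torsion, it follows that $H$ is locally nilpotent on $N$.

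Choose $l$ such that $b(c-j)\ne0$ for all integers $j>l$. For $k\geqslant r$,
$$b(s-l-1)\cdots b(s-l-k)\,P^{s-l-k}=t^{-l}A^kP^s=\sum_{j<r}\binom kjH^{k-j}\,t^{-l}(A-H)^jP^s.$$
For large $k$, the map $\pi$ kills the right-hand side. Hence it kills $P^{s-k}$ for all large $k$, and so $N=0$.

*Step 3: $b=\beta$.* For $0<\alpha\leqslant1$, the operator $s+\alpha$ is bijective on $M/V^\alpha$. Therefore $\operatorname{gr}^\alpha/(s+\alpha)\operatorname{gr}^\alpha$ is a quotient of
$$V^\alpha/(s+\alpha)V^\alpha=M/(s+\alpha)M.$$
By Step 2, $L_P/tL_P$ has no non-zero $D[s]$-quotient which is $R$-torsion. But $b(s)(L_P/tL_P)$ is a torsion quotient. It is therefore zero, and $\delta_{\mathbf 0}(P)=m$.

*Step 4: the irreducible case.* Suppose that $P$ is irreducible. The isomorphic varieties $\{P\ne0\}$ and $\{H\ne0\}$ have the same units, so $V(H)$ is irreducible.

If $\operatorname{Re}c<0$, then $s-c$ is bijective on $M/L_P$. The Fourier transform of $M/(s-c)M$ then has generic fiber $L_K/(s-c)L_K$. This is a connection of rank one, non-singular on $\{H\ne0\}$ by Step 2, and regular by Theorem 1.6. By (4), its monodromy around $V(H)$ is a non-zero constant times $\exp(2\pi i\nu c)$, where $\nu$ is the multiplicity of $H$ along $V(H)$. Choose $c$, with $\operatorname{Re}c<0$, so that this monodromy is $1$. The connection is then trivial.

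By Step 2, the Fourier transform of any simple quotient of $M/(s-c)M$ has this trivial generic fiber, and so is isomorphic to $R$. Thus every simple quotient of $M/(s-c)M$ is supported at the origin.

In particular, $\mathbb C[z,1/P]P^c$ is not the minimal extension of its restriction to $\{P\ne0\}$. Hence the corresponding eigenspace of the nearby cycles is non-zero, that is, $c$ is congruent modulo $\mathbb Z$ to a root $-\alpha$ of $\beta$.

Let $N=\beta_{-\alpha}(s)(L_P/tL_P)$. This is the image of the highest non-zero power of $s+\alpha$ on $\operatorname{gr}^\alpha$, so it is the lowest step of the monodromy filtration and is semi-simple. It is also a quotient of $M/(s+\alpha)M\cong M/(s-c)M$. Therefore $N$ is supported at the origin, and $\delta^*_{\mathbf 0}(P)\leqslant m-1$. ∎

**Corollary 2.6.** *An irreducible form $P$ of degree $m\geqslant2$ is EKP-homaloidal if and only if $\delta^*_{\mathbf 0}(P)<\delta_{\mathbf 0}(P)=m$. In that case, every germ of multiplicity $m$ which is topologically right equivalent to $P$ has an EKP-homaloidal initial form.* ∎

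## §3. Quadratic Monodromy

In this section, we consider functions for which $\widetilde T$ satisfies a quadratic equation, that is, $\delta\leqslant3$. Here we can determine the function itself, and not only its initial form.

**Lemma 3.1.** *Let $P(y)$ be a Jordan cubic. Let $G(y,z)=P(y)+(\text{terms of order}\geqslant4)$ be analytic, where $z$ is a possibly empty set of further variables. If $G^2$ is integral over $J(G)^3$, then there is an analytic change of coordinates, tangent to the identity, which carries $G$ to $P$.*

*Proof.* By Artin's approximation theorem [**A**], a formal change of coordinates suffices. Along any formal or Puiseux arc, we have $2\operatorname{ord}G\geqslant3\operatorname{ord}\nabla G$. Hence there is no arc with
$$3<\operatorname{ord}G<\infty\qquad\text{and}\qquad\operatorname{ord}\nabla G\geqslant\operatorname{ord}G-1.\tag{5}$$
This remains true after formal changes of coordinates.

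A homogeneous term $\sum a_i\partial_iP$ of degree $k\geqslant4$ can be removed from $G$ by the substitution $y\mapsto y-a$, at the cost of changing the terms of higher degree. So we may assume that $G-P$ lies, degree by degree, in any chosen complement of $J(P)\,\mathbb C[y,z]$. We claim that then $G=P$.

Suppose first that $P=x^3$. We may take $G=x^3+a(z)x+b(z)$, with $\operatorname{ord}a\geqslant3$ and $\operatorname{ord}b\geqslant4$. If $(a,b)\ne(0,0)$, consider the two arcs $3x^2=-a(z)$ over a generic line $z=\epsilon z^0$. On one of them, $G$ has order $k=\min(\operatorname{ord}b,\tfrac32\operatorname{ord}a)>3$ in $\epsilon$, while $\nabla G$ has order at least $k-1$. This contradicts the absence of arcs satisfying (5).

In the other cases, $P$ has non-zero critical points. Consider
$$G_\epsilon(y,z)=\epsilon^{-3}G(\epsilon y,\epsilon z)=P+O(\epsilon)$$
near a point $(y^0,z^0)$, where $y^0$ is one of them. Choose local coordinates $(u,v)$ in which the critical locus of $P$ is $\{u=0\}$. The Hessian of $P$ in $u$ is non-degenerate. So the equations $\partial_uG_\epsilon=0$ have a unique formal solution $u(v,\epsilon)=O(\epsilon)$. Let $\kappa(v,\epsilon)$ be the value of $G_\epsilon$ there.

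Suppose that $\kappa=\epsilon^j\kappa_j(v)+\cdots$, where $j\geqslant1$ and $\kappa_j(v^0)\ne0$. Multiply the point of $(y,z)$-space with local coordinates $(u(v^0,\epsilon),v^0)$ by $\epsilon$. On the resulting arc, $\operatorname{ord}G=3+j$ and $\operatorname{ord}\nabla G\geqslant2+j$, so (5) holds. This is impossible, and therefore $\kappa=0$.

If $P=xy^2$, we may take $G=xy^2+y\,b(z)+a(x,z)$, and $u=y$. The equation $\kappa=0$ says that $4xa=b^2$. As $b$ does not involve $x$, we get $b=a=0$.

In the remaining cases, $J(P)$ is radical. Suppose that $G\ne P$, and let $G_k$ be the initial form of $G-P$. Then $\kappa=\epsilon^{k-3}G_k|_{u=0}+O(\epsilon^{k-2})$. Hence $G_k$ vanishes on the critical locus of $P$ in $(y,z)$-space, and so lies in $J(P)\,\mathbb C[y,z]$. This contradicts our normalization. ∎

Let $B(f)$ denote the set of critical points in $V(f)$ which are not Morse–Bott. It is the singular locus of the critical scheme, and so is analytic. Call $\mathbf p\in B(f)$ *generic* if $B(f)$ is smooth at $\mathbf p$ and the rank of the Hessian of $f$ is constant along $B(f)$ near $\mathbf p$. The generic points form a dense open subset of $B(f)$, which contains every isolated point.

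**Theorem 3.2.** *Let $\mathbf p$ be a generic point of $B(f)$. Then $\widetilde T$ satisfies a quadratic equation near $\mathbf p$ if and only if there are local analytic coordinates $(y,w,z)$ centered at $\mathbf p$ such that*
$$f=P(y)+w_1^2+\dots+w_r^2,$$
*where $P$ is a Jordan cubic and $r\geqslant0$.*

*Proof.* These functions have $\delta_{\mathbf p}=3$, by Theorem 2.5 and Remark 1.2.

For the converse, split off squares, and write $f=\sum w_i^2+g(x)$ with $g$ of order at least $3$. As $\mathbf p\in B(f)$, we have $g\ne0$. By Proposition 1.3, $g$ has multiplicity $3=\delta_{\mathbf 0}(g)$, and $g^2$ is integral over $J(g)^3$.

Choose coordinates $x=(y,z)$ with $B(g)=\{y=0\}$. By genericity, the Hessian of $g$ vanishes along $B(g)$, so $g\in(y)^3$. Thus the initial form of $g$ is a cubic $P(y)$, and $\delta_{\mathbf 0}(P)=3$ by Proposition 2.1. We use induction on the number of variables $y$, which is the corank of the Hessian of $f$ at $\mathbf p$ minus $\dim_{\mathbf p}B(f)$.

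*Case 1: $B(P)=\{\mathbf 0\}$ in $y$-space.* By Corollary 1.5 and Theorem 2.4 ii), $P$ is EKP-homaloidal. So it is a Jordan cubic, and Lemma 3.1 finishes the proof.

*Case 2: $B(P)\neq\{\mathbf 0\}$.* We show that this is impossible. As $B(P)$ is a cone, it has a generic point $a\ne\mathbf 0$ at which its dimension is positive. Since $\delta_a(P)\leqslant3$, the inductive hypothesis applies at $a$. So there are coordinates $(y',w',z')$ on $x$-space, centered at $(a,0)$, in which $P=P'(y')+\sum w_i'^2$, with $P'$ a Jordan cubic.

Near $(x,\epsilon)=((a,0),0)$, consider the analytic function
$$G(x,\epsilon)=\epsilon^{-12}g(\epsilon^4x)=P+O(\epsilon^4).$$
The inequality $|g|^2\leqslant C|\nabla g|^3$ is invariant under this rescaling, so $G^2$ is integral over $J(G)^3$. Splitting off the variables $w'$ leaves a function $G'(y',z',\epsilon)=P'(y')+O(\epsilon^4)$ with the same property.

By Lemma 3.1, $B(G')$ is a smooth germ with tangent space $\{y'=0\}$. In particular, $B(G)$ contains points $(x,\epsilon)$ with $\epsilon\ne0$, arbitrarily near $((a,0),0)$. Near such a point, $G$ is a unit times the pull-back of $g$ by a submersion. Therefore $\epsilon^4x\in B(g)$. But the $y$-component of $\epsilon^4x$ is non-zero, which contradicts $B(g)=\{y=0\}$. ∎

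**Corollary 3.3.** *Let $g=P(y)+\sum w_i^2$ on $(y,w)$-space, where $P$ is a Jordan cubic. Every analytic germ which is topologically right equivalent to $g$ is analytically right equivalent to $g$.*

*Proof.* Let $f$ be such a germ. By Remark 1.2 and Corollary 1.5, $\delta_{\mathbf 0}(f)=3$ and $B(f)=\{\mathbf 0\}$. So $f$ has the form given in Theorem 3.2, with no variables $z$.

The critical locus $\Sigma f=\{\mathbf p:\delta_{\mathbf p}(f)\geqslant2\}$ is also determined topologically. For the Jordan cubics, it is a point, a line, three lines, the union of a line and a quadric cone of dimension $k-1\geqslant2$, or an irreducible cone of dimension $3$, $5$, $9$ or $17$. These are distinguished by the number and dimensions of the connected components of $\Sigma f-\{\mathbf 0\}$. ∎

The next result makes no mention of the monodromy.

**Theorem 3.4.** *Let $X\subseteq\mathbb P^n$ be a reduced hypersurface of degree $m\geqslant3$, whose singular scheme is smooth and equidimensional. Then*
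$$(-1)^n\chi(\mathbb P^n-X)\geqslant0,$$
*with equality if and only if $X$ is a triangle in $\mathbb P^2$ or is defined by a Severi cubic.*

*Proof.* Let $P$ define $X$, let $U=\mathbb P^n-X$, and let $k$ be the codimension of the singular scheme in $\mathbb P^n$. Put $\sigma=(-1)^k$; if $X$ is smooth, put $\sigma=1$. All non-zero critical points of $P$ are Morse–Bott, so $\widetilde T=\sigma$ away from the origin. Write $\phi_\lambda$ for the generalized eigenspaces of $\widetilde T$ on $\phi_P$.

The Milnor fiber $P^{-1}(1)$ is an $m$-fold cyclic cover of $U$, and its monodromy generates the deck group. For $\lambda\ne\sigma$, the perverse sheaf $\phi_\lambda$ is supported at the origin, and so $\widetilde T=\lambda$ on it. If also $\lambda\ne1$, its dimension is $(-1)^n\chi(U)$ when $\lambda^m=1$, and is zero otherwise. As $m\geqslant3$, this proves the inequality.

Suppose that $\chi(U)=0$, so that $\phi_\lambda=0$ for $\lambda\ne1,\sigma$. The image of $\widetilde T-\sigma$ on $\phi_\sigma$ is a quotient of $\phi_\sigma$ supported at the origin. It is therefore a quotient of the top stalk cohomology at the origin, on which $\widetilde T^m=1$. Hence this image is killed by $\widetilde T-\sigma$, and it is zero unless $\sigma^m=1$. So the minimal polynomial of $\widetilde T$ divides

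- $(\lambda-1)^2$, if $\sigma=1$;
- $\lambda^2-1$, if $\sigma=-1$ and $m$ is odd;
- $(\lambda-1)(\lambda+1)^2$, if $\sigma=-1$ and $m$ is even.

As $\delta_{\mathbf 0}(P)\geqslant m$, we conclude that $\delta_{\mathbf 0}(P)=m\in\{3,4\}$. Since $\delta_{\mathbf p}(P)\leqslant2$ for $\mathbf p\ne\mathbf 0$, Theorem 2.4 ii) shows that $P$ is EKP-homaloidal.

Suppose that $m=4$. Proposition 1.3, applied at the points of the unit sphere, together with homogeneity, gives $|z|^2|P|\leqslant C|\nabla P|^2$. By $(\ddagger)$,
$$|\nabla H(\xi)|^2\leqslant C\,|H(\xi)|\,|\xi|^2$$
on the image of $\nabla P$, and so everywhere. Thus the quartic $H$ has no simple factor, and must be a square. Then $P^3=H(\nabla P)$ is a square, which is impossible as $P$ is reduced.

So $P$ is a Jordan cubic. It is not $x^3$ or $xy^2$, since it is reduced. It is not $x(y_1^2+\dots+y_l^2)$ with $l\geqslant3$, since the singular scheme of that cubic is not equidimensional. This leaves the triangle and the Severi cubics.

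Conversely, for these five cubics, $\widetilde T$ satisfies a quadratic equation and has the eigenvalue $\sigma$. If $\chi(U)$ were non-zero, both primitive cube roots of unity would be eigenvalues as well. ∎

## §4. Examples

*Example 4.1.* The determinant, the symmetric determinant and the Pfaffian of any size, the discriminant of binary cubics, and the irreducible Clifford quartics are EKP-homaloidal; see [**E-K-P**] and [**K-S**]. So Corollary 2.6 applies to all of them.

The Whitney umbrella $y^2-x^3-tx^2$ of [**M3**, Example 2.7] is the case $P=xy^2$, $r=1$ of Theorem 3.2, after a change of coordinates.

*Example 4.2.* A unitary polar curve does not imply minimal monodromy. Siersma's cubic $P=(x^2+yz)z$, from [**M3**, Example 2.4], is homaloidal [**D**]. Its generic polar curve is therefore a line, which meets $V(P)$ with multiplicity $3$.

However, the transversal singularity along its critical line is of type $A_3$, and has three distinct eigenvalues. Hence $\delta_{\mathbf 0}(P)\geqslant4$. By Theorem 2.5, the multiplicative Legendre transform of $P$ is not a polynomial.

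*Example 4.3.* The hypotheses away from the origin in Theorem 2.4 cannot be dropped. For $xu^2$, the operator $\widetilde T$ satisfies a quadratic equation. It has the eigenvalue $-1$ along the critical line and the eigenvalue $1$ at the origin. Thus $\widetilde T^2=1$.

By the Sebastiani–Thom isomorphism, the same equation holds for $P=xu^2+yv^2$, and so $\delta_{\mathbf 0}(P)=3$. But the partial derivatives $(u^2,2xu,v^2,2yv)$ define a map of degree $2$, so $P$ is not homaloidal.

Here $B(P)$ is the union of the $x$-axis and the $y$-axis, and $\delta_{\mathbf p}(P)=3$ along both. The example also shows that Theorem 3.2 fails at non-generic points of $B(f)$.

## §5. Concluding Remarks

Everything above comes from one observation. When $\delta_{\mathbf 0}(f)=m$, the operator $A$ is algebraic over the ring of constant-coefficient operators. Its eigenvalues play the role of the points on Lê's carrousel, and the monodromy at nearby points controls how they are permuted as the slicing hyperplane moves.

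We leave three questions open. For $m\geqslant4$, we do not know whether a germ satisfying the hypotheses of Theorem 2.4 must be analytically equivalent to its initial form. We have not shown that every EKP-homaloidal form satisfies Cayley's identity exactly; Theorem 2.5 gives only $(A-H(\partial))^rP^s=0$ for some $r$. Finally, we have no classification of the germs with quadratic monodromy at the non-generic points of $B(f)$.
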